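\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\par\medskip}

\newcommand{\Sone}{{\mathsf{S}^1}}
\newcommand{\Diff}{\mathit{Diff}}
\newcommand{\PSL}{\mathit{PSL}(2,\mathbb{R})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Conformal covariance of representations\\ by cutting the circle at two points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of D'Antoni, Fredenhagen and K\"oster, the M\"obius symmetry
of a diffeomorphism covariant chiral net has a unique inner implementation
in each locally normal representation. We give a short, elementary proof.

Near the identity the implementing operator is a product of two local
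operators, and it does not depend on the choice of the two factors. The
group law and the covariance each follow from a suitable choice, by
locality. No cocycle has to be computed or removed.
\\[1mm]
AMS Subject classification (2020): 81T40, 81T05, 81R10
\end{abstract}

\section{Introduction}

A diffeomorphism of the circle which is supported in an interval acts on a
diffeomorphism covariant net through a local observable, and this observable
can be evaluated in any representation. A M\"obius transformation is not
localised, so it has to be assembled from such pieces. D'Antoni, Fredenhagen
and K\"oster \cite{DFK04} showed that this is possible in every locally
normal representation. This letter gives a simpler proof of their result,
Theorem~\ref{main} below, under the same hypotheses.

The main difficulty is the group law. In \cite{DFK04} the implementers are
built from a fragmentation of diffeomorphisms and the Iwasawa decomposition.
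They multiply up to a cocycle in the centre of the representation, which is
removed by a direct integral decomposition and the lifting theorem for
projective representations. A second proof rests on Henriques' theorem that
the centrally extended covering group of $\Diff_+(\Sone)$ is the colimit of
its localised subgroups \cite{Hen19}; see Gui
\cite[Thm.~2.2, Cor.~2.6]{Gui21}. Closest to ours is the work of Adamo,
Giorgetti and Tanimoto \cite{AGT25}. They construct fragmentation maps for a
covering of the circle, show that the products of the represented fragments
obey the group law near the identity with the vacuum cocycle, and extend to
a simply connected group.

We keep their plan of constructing a local representation and extending it.
The simplification is to use only two factors, and to admit \emph{all} such
factorisations in place of a fixed fragmentation. Two transformations $g$
and $h$ may then be factorised in different ways, $g=ab$ and $h=a'b'$, so
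that $b$ and $a'$ have disjoint supports. The group law becomes
\[
(ab)(a'b')=(aa')(bb')\,,
\]
an interchange of middle factors of the kind familiar from the
Eckmann--Hilton argument. The same freedom gives covariance. Beyond the
setting described next, we use two textbook facts: local homomorphisms of a
simply connected group extend, and the universal covering group $\PSL^\sim$
is perfect.

Let $\A$ be a local chiral conformal net on the Hilbert space $\Hil_0$ (see
\cite{GL96}), and let $V$ be its unitary, strongly continuous representation
of $\PSL$. All intervals $I\subset\Sone$ are open, non-empty and non-dense,
and $\Diff_I(\Sone)$ is the group of diffeomorphisms which act trivially
outside $I$. As in \cite{DFK04}, \emph{diffeomorphism covariance} provides a
strongly continuous map $U_0$ from $\Diff_+(\Sone)$ to the unitaries on
$\Hil_0$. Up to phases, $U_0$ is multiplicative and extends $V$. With
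$\alpha_\phi:=\Ad U_0(\phi)$ it satisfies
\[
\alpha_\phi(\A(I))=\A(\phi I)\,,\qquad
U_0(\Diff_I(\Sone))\subset\A(I)\,.
\]
(By Haag duality the inclusion says that $\Diff_I(\Sone)$ acts trivially on
the algebra of the complementary interval.)

A \emph{locally normal representation} $\pi$ consists of unital normal
representations $\pi_I$ of the $\A(I)$ on one Hilbert space, such that
$\pi_J$ extends $\pi_I$ whenever $I\subset J$. We put
$\pi(\A):=\bigvee_I\pi_I(\A(I))$. Two intervals with disjoint closures lie
in a common interval, so locality carries over to $\pi$:
\begin{equation}\label{loc}
[\pi_I(\A(I)),\pi_J(\A(J))]=0\qquad
\text{if }\ \overline I\cap\overline J=\emptyset\,.
\end{equation}

To dispose of phases we work in the topological group
\[
G:=\{(\phi,\,zU_0(\phi))\ :\ \phi\in\Diff_+(\Sone),\ z\in\mathbb{C},\ |z|=1\}
\]
with componentwise multiplication and the product topology. An element
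$g\in G$ acts on the circle by its first component, and as an operator it
stands for its second component. Thus $\alpha_g(x)=gxg^*$. We regard $\PSL$
as a subgroup of $G$ through $g\mapsto(g,V(g))$. Let $G(I)$ be the subgroup
lying over $\Diff_I(\Sone)$. Its operators belong to $\A(I)$, so $G(I)$ and
$G(J)$ commute for disjoint $I,J$.

For a point $p\in\Sone$ the intervals with $p\notin\overline I$ are directed
by inclusion. Hence
\[
\A_p:=\bigcup_{p\notin\overline I}\A(I)\,,\qquad
G_p:=\bigcup_{p\notin\overline I}G(I)
\]
are a $*$-algebra and a group, and the $\pi_I$ combine to a $*$-homomorphism
$\pi_p:\A_p\to\pi(\A)$. The group $G_p$ consists of the elements which act
trivially near $p$. We fix a point $q\in\Sone$ for the rest of the letter.

\begin{prop}\label{glue}
For each $p\neq q$ the formula
\[
W_p(ab):=\pi_p(a)\,\pi_q(b)\,,\qquad a\in G_p\,,\ b\in G_q\,,
\]
gives a well-defined map from the set $G_pG_q$ to the unitaries of $\pi(\A)$.
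\end{prop}

\begin{pf}
Suppose $ab=a'b'$. Then $c:=a'^{-1}a=b'b^{-1}$ acts trivially near both $p$
and $q$. Restricting its diffeomorphism to the two arcs between these points
gives $c=c_1c_2$ with $c_i\in G(K_i)$, where the closures of the intervals
$K_i$ miss $p$ and $q$; the phase is absorbed in $c_2$. Now
$\pi_p(c_i)=\pi_{K_i}(c_i)=\pi_q(c_i)$, so $\pi_p(c)=\pi_q(c)$ and
\[
\pi_p(a)\pi_q(b)=\pi_p(a')\pi_p(c)\pi_q(b)=\pi_p(a')\pi_q(cb)
=\pi_p(a')\pi_q(b')\,.
\]
\end{pf}

\emph{Remark:} The splitting of $c$ is the device used for disconnected
intersections of intervals in \cite[Sect.~2.1.1]{Hen19}.

\section{Constructing the implementation}

Let $p\neq q$, and choose intervals $I\ni p$ and $J\ni q$ with disjoint
closures, so that $G(I)\subset G_q$ and $G(J)\subset G_p$. Let $g\in G$ be
close to the identity. A cut-off (Lemma~\ref{cut}, appendix) gives
$g_I\in G(I)$ and $g_J\in G(J)$ with $gg_I^{-1}\in G_p$ and
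$g_J^{-1}g\in G_q$. Therefore $g\in G_pG_q$, and Proposition~\ref{glue}
gives two expressions for the same operator:
\begin{align}
W_p(g)&=\pi_p(gg_I^{-1})\,\pi_I(g_I)\,,\label{atp}\\
W_p(g)&=\pi_J(g_J)\,\pi_q(g_J^{-1}g)\,.\label{atq}
\end{align}

\begin{lemma}\label{mult}
Near the identity of $G$ the map $W_p$ is strongly continuous and satisfies
$W_p(g)W_p(h)=W_p(gh)$.
\end{lemma}

\begin{pf}
By Lemma~\ref{cut}, each of the two arguments in (\ref{atq}) varies
continuously within a fixed local algebra. Normal representations are
strongly continuous on unitaries, so $W_p$ is continuous.

Factorise $g=ab$ as in (\ref{atp}) and $h=a'b'$ as in (\ref{atq}). Then
$b\in G(I)$ and $a'\in G(J)$ commute, and by (\ref{loc}) so do $\pi_q(b)$
and $\pi_p(a')$. Hence $gh=(aa')(bb')$ and
\[
W_p(g)W_p(h)=\pi_p(a)\pi_q(b)\pi_p(a')\pi_q(b')
=\pi_p(aa')\pi_q(bb')=W_p(gh)\,.
\]
\end{pf}

\begin{lemma}\label{cov}
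For every interval $K$ there is a neighbourhood of the identity of $G$ on
which
\[
W_p(g)\,\pi_K(x)\,W_p(g)^*=\pi_{gK}(\alpha_g(x))\,,\qquad x\in\A(K)\,.
\]
\end{lemma}

\begin{pf}
The right side of (\ref{atq}) does not involve $p$, and a small $J$ serves
for any two given points $p,p'\neq q$. So $W_p=W_{p'}$ near the identity,
and we may assume $p\notin\overline K$. Take $I$ so small that
$\overline I\cap\overline K=\emptyset$, and write $g=ab$ as in (\ref{atp}).
Then $b$ acts trivially on $K$ and commutes with $x$, and $\pi_I(b)$
commutes with $\pi_K(x)=\pi_p(x)$. Hence
\[
W_p(g)\,\pi_K(x)\,W_p(g)^*=\pi_p(axa^*)=\pi_p(\alpha_g(x))\,.
\]
Since $a$ fixes $p$, the closure of $gK=aK$ misses $p$. Thus $\pi_p$
restricts to $\pi_{gK}$.
\end{pf}

It remains to leave the neighbourhood of the identity. We use the
\emph{monodromy principle} \cite[Ch.~II, \S VII]{Che46}: let $\Gamma$ be a
connected, locally path connected and simply connected topological group,
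and let $W$ map a neighbourhood of its identity into a group $H$, with
$W(gh)=W(g)W(h)$ for all $g,h$ near the identity. Then $W$ agrees near the
identity with a homomorphism $\Gamma\to H$. In the following, $\PSL^\sim$
acts on the circle and on $\A$ through the covering projection.

\begin{theo}\label{main} {\rm\cite{DFK04}}
Let $\pi$ be a locally normal representation of a diffeomorphism covariant
chiral conformal net $\A$. There is exactly one unitary, strongly continuous
representation $U_\pi$ of $\PSL^\sim$ with values in $\pi(\A)$ such that
\[
U_\pi(g)\,\pi_K(x)\,U_\pi(g)^*=\pi_{gK}(\alpha_g(x))
\]
for all $g\in\PSL^\sim$, all intervals $K$ and all $x\in\A(K)$.
\end{theo}

\begin{pf}
Near the identity we identify $\PSL^\sim$ with $\PSL\subset G$. By
Lemma~\ref{mult} and the monodromy principle, $W_p$ agrees there with a
homomorphism $U_\pi$ from $\PSL^\sim$ to the unitary group of $\pi(\A)$. It
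is strongly continuous at the identity, hence everywhere.

Fix $K$ and $x\in\A(K)$, and put
\[
F(g):=U_\pi(g)^*\,\pi_{gK}(\alpha_g(x))\,U_\pi(g)\,.
\]
Lemma~\ref{cov}, applied to the interval $gK$, gives $F(hg)=F(g)$ for $h$
near the identity. So $F$ is locally constant on a connected group, and
$F(g)=\pi_K(x)$ for all $g$.

Uniqueness follows as in \cite{DFK04,Koe02}. If $U$ is a second such
representation, then $z(g):=U(g)U_\pi(g)^*$ lies in $\pi(\A)$ and commutes
with every $\pi_K(\A(K))$. Being central, $z$ is a homomorphism into an
abelian group. It is trivial because $\PSL^\sim$ is its own commutator
subgroup.
\end{pf}

The proof makes no assumption on the centre or the index of $\pi$, nor on
separability. It uses neither additivity of the net nor positivity of
energy; that $U_\pi$ does have positive energy is a theorem of Weiner
\cite{Wei06}. Continuity of $U_0$ is needed only near the identity. Hence
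the proof also covers the convention in which $U_0$ is a continuous
homomorphism into the projective unitary group: one fixes a unit vector
$\xi$ and chooses the phases near the identity so that
$\langle\xi,U_0(\phi)\xi\rangle>0$.

Lemmas \ref{mult} and \ref{cov} were proved for the whole of $G$ near its
identity. The existence part of the last proof therefore applies unchanged
to the universal covering group of $G$. As $W_p$ sends each phase to itself,
one obtains an inner ray representation of the universal covering group of
$\Diff_+(\Sone)$ which implements $\alpha$ in $\pi$. Thus the diffeomorphism
covariance of representations, known from \cite{Hen19,Gui21,AGT25}, comes
out of the same argument.

\section*{Appendix}

We supply the cut-off used in (\ref{atp}) and (\ref{atq}). It is the usual
linear interpolation with the identity, which also underlies the
fragmentation in \cite{DFK04}.

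\begin{lemma}\label{cut}
Let $p$ be a point of an interval $I$. There are an interval $I_0\ni p$ and
a continuous map $g\mapsto g_I\in G(I)$, defined near the identity of $G$,
such that $g_I^{-1}g$ and $gg_I^{-1}$ act trivially on $I_0$.
\end{lemma}

\begin{pf}
Identify $\Sone$ with $\mathbb{R}/2\pi\mathbb{Z}$. Take a smooth real
function $\chi$ with support in $I$ which equals $1$ on an interval
$I_1\ni p$, and an interval $I_0\ni p$ with $\overline{I_0}\subset I_1$. For
$g$ near the identity, its diffeomorphism is $\phi(t)=t+f(t)$ with $f$ small
and periodic, and we have $|(\chi f)'|<1$ and $\phi(I_1)\supset I_0$. Then
\[
\phi_I(t):=t+\chi(t)f(t)
\]
belongs to $\Diff_I(\Sone)$, depends continuously on $\phi$ and equals
$\phi$ on $I_1$. So $\phi_I^{-1}\phi$ is trivial on $I_1$, and
$\phi\phi_I^{-1}$ is trivial on $\phi(I_1)$. Put
$g_I:=(\phi_I,U_0(\phi_I))$.
\end{pf}

\end{document}
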